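\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{cmll}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\muMALL}{\mu\mathsf{MALL}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\rrule}{\mathsf{r}}
\newcommand{\mc}{\mathsf{m}}
\newcommand{\red}{\rightsquigarrow}

\title[Determinacy and Cut Elimination for Ill-founded Proofs]{Taking sides: Determinacy and Cut Elimination for Ill-founded $\muMALL$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ill-founded proofs replace well-foundedness by a global condition, \emph{progressivity}. A cut elimination procedure for them must both converge and preserve this condition. For $\muMALL$, multiplicative-additive linear logic with fixed points, this has been proved through an auxiliary calculus with a truth semantics, and through reducibility candidates.

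We give a short, self-contained proof that uses neither. Each cut gives rise to a parity game between its two sides, and following the winners leads to a branch whose good thread survives cut elimination. The argument needs no ordinal approximants, and no fairness assumption on the steps within a multicut.
\end{abstract}

\maketitle

\section{Introduction}

Gentzen's cut elimination argument, like Sch\"utte's extension of it to infinitely branching proofs, is an induction on the height of proofs. Ill-founded proofs have no height. They arose in the study of the modal $\mu$-calculus~\cite{NW96} and are now a standard tool for reasoning about least and greatest fixed points. Their branches may be infinite, provided that each one carries a \emph{good thread}, that is, a sequence of formulas governed by the repeated unfolding of a greatest fixed point. Derivations with this property are called \emph{progressing}.

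In this setting cuts are pushed upwards for ever, and the cut-free proof appears in the limit. One has to show that the limit exists (\emph{productivity}) and that it is progressing. The obstacle is the same in both cases: the good thread of a branch may start at a cut formula, and then reduction consumes it.

This article gives a simple proof of the cut elimination theorem for ill-founded $\muMALL$, in the form stated by Curzi and Leigh~\cite{CL26}: \emph{every progressing derivation is $\omega$-normalisable} (Theorem~\ref{thm:main}). There is no restriction on the nesting of fixed points or on the cut formulas, and derivations need not be regular.

The idea is as follows. Reduction decomposes the two formulas of a cut in lockstep, and two dual threads are never both good. We let the two sides of the cut play a game on this decomposition, each trying to make its own thread bad. One side has a winning strategy. We then climb the original derivation, entering the winning side of each cut and obeying the winner at each $\otimes$. On the resulting branch no good thread starts at a cut formula. Its good thread therefore starts in the conclusion, and reduction copies it to the output. It remains to ensure that the climb never halts at a part of the derivation which reduction has stopped working on. For this we fix any branch on which reduction does work for ever, and award each finite play to the side facing that branch.

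\subsection*{Related work}
Fortier and Santocanale~\cite{FS13} proved cut elimination for the additive fragment, and Baelde, Doumane and Saurin~\cite{BDS16} for all of $\muMALL$. The latter proof is the closest to ours. It takes a fair sequence of multicut reductions, turns the part of the derivation visited by the sequence into a proof in an auxiliary calculus with truncations, and proves that calculus sound for a Boolean semantics by means of ordinal approximants. The construction is carried out once for productivity and again for progressivity. The same method underlies~\cite{BDKS20}, and fairness is also assumed in extensions such as~\cite{BS25}.

Curzi and Leigh~\cite{CL26} give two further proofs. Both interpret formulas as reducibility candidates with ordinal approximants, and both use identity derivations and a compression theorem for transfinite reductions. The second also uses the internally closed sets of Afshari and Leigh.

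We borrow several ideas. Multicuts come from~\cite{FS13,BDS16}. Our game is a version of the usual evaluation game for fixed point formulas, and our climb corresponds to the pursuit of false sequents in the soundness arguments of~\cite{NW96,BDS16}. Parity games have long been used to interpret circular proofs~\cite{San02}. Deriving both productivity and progressivity from one good thread that starts in the conclusion is the plan of the second proof in~\cite{CL26}. What we add is to play the game directly on the cuts that arise during reduction, and to decide its finite plays by an arbitrary branch. This removes the auxiliary calculus, the interpretation of formulas, the ordinals and fairness. In their place we use the determinacy of parity games~\cite{EJ91,Zie98}, in a weak form that we prove in a few lines.

\subsection*{Outline of the paper}
Section~\ref{sec:system} fixes the proof system and the notion of $\omega$-normalisation. Section~\ref{sec:runs} describes the reduction procedure, and Section~\ref{sec:argument} proves it correct. Apart from K\"onig's lemma, the only result we quote is Fact~\ref{fact:threads}, which is already needed to define progressivity.

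\subsection*{Conventions on sequences and trees}
Trees grow upwards. Their nodes are finite sequences of numbers, ordered by extension, and the \emph{depth} of a node is its length. A \emph{branch} is an infinite path from the root. We write $d_u$ for the subtree of $d$ at the node $u$. A sequence of labelled trees \emph{converges} to $d$ if, for each $n$, almost all of its members agree with $d$ up to depth $n$.

\section{Ill-founded $\muMALL$}\label{sec:system}

We work with the system of~\cite{BDS16}, as presented in~\cite{CL26}.

\subsection{Formulas}

\emph{Formulas} are the closed expressions of the grammar
\[
\phi,\psi ::= X \mid \unit \mid \bot \mid \zero \mid \top \mid \phi\otimes\psi \mid \phi\parr\psi \mid \phi\oplus\psi \mid \phi\with\psi \mid \mu X\phi \mid \nu X\phi .
\]
Negation $\phi\mapsto\phi^\perp$ fixes variables and swaps $\unit$ with $\bot$, $\zero$ with $\top$, $\otimes$ with $\parr$, $\oplus$ with $\with$, and $\mu$ with $\nu$. We write $|\phi|$ for the length of $\phi$. The \emph{components} of a binary compound are its two arguments. For $\kappa\in\{\mu,\nu\}$, the only component of $\kappa X\phi$ is its unfolding $\phi[\kappa X\phi/X]$. The following is standard (see, e.g., \cite{BDS16,Dou17}).

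\begin{fact}\label{fact:threads}
Only finitely many formulas can be reached from a given one by passing to components. In an infinite sequence of formulas, each a component of the one before, there is a fixed point formula that occurs infinitely often and is a subformula of every formula that occurs infinitely often.
\end{fact}

This fixed point formula is thus the unique shortest formula occurring infinitely often. The sequence is \emph{good} if it is a $\nu$-formula, and \emph{bad} if it is a $\mu$-formula. Negation exchanges good and bad sequences.

\subsection{Derivations, threads, and progressivity}

A \emph{sequent} is a finite collection of formula occurrences. As in~\cite{CL26}, exchange is left implicit. A \emph{derivation} is a possibly infinite tree built from the rules below, where $i\in\{0,1\}$ and $\kappa\in\{\mu,\nu\}$.
\begin{gather*}
\frac{\Gamma,\phi\qquad\phi^\perp,\Delta}{\Gamma,\Delta}\;\cut
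\qquad
\frac{}{\;\unit\;}\;\unit
\qquad
\frac{\Gamma}{\Gamma,\bot}\;\bot
\qquad
\frac{\Gamma,\phi\qquad\Delta,\psi}{\Gamma,\Delta,\phi\otimes\psi}\;\otimes
\qquad
\frac{\Gamma,\phi,\psi}{\Gamma,\phi\parr\psi}\;\parr
\\[1ex]
\frac{}{\Gamma,\top}\;\top
\qquad
\frac{\Gamma,\phi_i}{\Gamma,\phi_0\oplus\phi_1}\;\oplus^i
\qquad
\frac{\Gamma,\phi\qquad\Gamma,\psi}{\Gamma,\phi\with\psi}\;\with
\qquad
\frac{\Gamma,\phi[\kappa X\phi/X]}{\Gamma,\kappa X\phi}\;\kappa
\end{gather*}
All rules but $\cut$ are \emph{logical}. In a logical rule, the formula displayed in the conclusion is \emph{principal}, and those displayed in the premises are \emph{minor}. We identify an occurrence in a context $\Gamma$ or $\Delta$ with its copies in the premises. Minor formulas and cut formulas count as new occurrences.

\begin{defn}[Threads and progressivity]
A \emph{thread} along a path is an infinite sequence of occurrences $o_0,o_1,\dots$ such that each $o_i$ is principal in an inference on the path, and $o_{i+1}$ is a minor formula in the premise through which the path continues. It is \emph{good} if its sequence of formulas is good. A derivation is \emph{progressing} if there is a good thread along each of its branches.
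\end{defn}

A good thread along a branch can be prolonged downwards until $o_0$ is a cut formula or belongs to the conclusion of the derivation, and it remains good.

\subsection{Cut reduction and $\omega$-normalisation}

We write $\rrule(f_1,\dots,f_k)$ for the derivation that applies $\rrule$ to $f_1,\dots,f_k$, and we disregard the order of the premises of a cut. The \emph{critical} reductions apply when both cut formulas are principal:
\begin{align*}
\cut(\unit,\bot(g)) &\red g, &
\cut(\otimes(f_0,f_1),\parr(g)) &\red \cut(f_1,\cut(f_0,g)),\\
\cut(\mu(f),\nu(g)) &\red \cut(f,g), &
\cut(\oplus^i(f),\with(g_0,g_1)) &\red \cut(f,g_i).
\end{align*}
The \emph{commuting} reductions apply when the cut formula is in the context of $\rrule$, which may itself be a cut:
\[
\cut(\rrule(f_1,\dots,f_k),g)\red\rrule(f_1',\dots,f_k').
\]
Here $f_j'=\cut(f_j,g)$ if the cut formula occurs in the conclusion of $f_j$, and $f_j'=f_j$ otherwise.\footnote{This includes the usual reduction for $\rrule=\top$, with $k=0$. It is not displayed in~\cite{CL26}, but the theorem requires it: a cut between the contexts of two $\top$ axioms has no other reduction.} Reductions may be applied at any node.

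\begin{defn}[$\omega$-normalisation]
A derivation $d$ is \emph{$\omega$-normalisable} if there is a sequence $d=d_0\red^* d_1\red^*\cdots$ that converges to a cut-free progressing derivation, and in which the least depth of a cut reduced in $d_n\red^* d_{n+1}$ tends to infinity. (If no cut is reduced, this depth is $\infty$.)
\end{defn}

\section{Multicuts and runs}\label{sec:runs}

In this section $d$ is a fixed derivation, not necessarily progressing.

\subsection{Multicuts}

\begin{defn}[Multicuts]
A \emph{multicut} consists of pairwise incomparable nodes $u_1,\dots,u_n$ of $d$, its \emph{premises}, and a way of combining $d_{u_1},\dots,d_{u_n}$ into one derivation by $n-1$ cuts. We allow $n=1$. Each of these cuts pairs two dual occurrences lying in different premises. Such a pair is a \emph{link}, and the two occurrences are its \emph{ends}.
\end{defn}

The unlinked occurrences make up the conclusion of the multicut. The links are the edges of a graph on the premises, the \emph{link graph}. It is a tree, because a cut joins two such trees by one edge. Permuting the cuts of a multicut changes neither its premises nor its links.

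\begin{defn}[Steps]
There are three kinds of \emph{step} on a multicut. Each consists of finitely many cut reductions, possibly none, and yields at most two \emph{successor} multicuts.
\begin{description}
\item[Merge] The rule at a premise $u$ is a cut. Replace $u$ by its two children. This creates one link and leaves the derivation as it is.

\item[Critical] Both ends of a link $e$ are principal, in the premises $u$ and $v$. Permute the cut of $e$ upwards until it applies directly to $d_u$ and $d_v$; each permutation lowers the number of the multicut's cuts above it. Then apply the critical reduction. This replaces $u$ and $v$ by their children, keeping only the selected child of a $\with$. It replaces $e$ by links between minor formulas, the \emph{heirs} of $e$. There are two heirs for $\otimes/\parr$, none for $\unit/\bot$, and one otherwise.

\item[Output] The rule $\rrule$ at a premise $u$ is logical and its principal formula is unlinked. Commute $\rrule$ with the cuts below it, one at a time, obtaining $\rrule(\mc_1,\dots,\mc_k)$. The successors are $\mc_1,\dots,\mc_k$. In $\mc_j$ the premise $u$ is replaced by its $j$-th child. If $\rrule=\otimes$, then $\mc_j$ keeps only the part of the link graph attached to that child; otherwise it keeps the whole graph.
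\end{description}
\end{defn}

\begin{lem}\label{lem:step}
Every multicut admits a step.
\end{lem}
\begin{proof}
If no merge or output step applies, then each of the $n$ premises has a principal formula that is an end of a link. There are only $n-1$ links, so some link has both ends principal.
\end{proof}

\subsection{Runs and tracks}

\begin{defn}[Runs]
A \emph{run} is a finite or infinite sequence of multicuts $\mc_0,\mc_1,\dots$, together with a step leading from each to the next, where $\mc_0$ has the root of $d$ as its only premise. A step of the run \emph{advances} a premise $u$ to $u'$ if $u'$ is a child of $u$ and a premise of the next multicut.
\end{defn}

Merge and critical steps preserve the conclusion. So the inferences produced by the output steps of a run, each with the premise that the run enters, form a path starting at the conclusion of $d$. We call this path the \emph{output} of the run.

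Each step of a run advances at least one premise, and each premise of $\mc_{n+1}$ either is a premise of $\mc_n$ or arises by advancing one. Hence a node or occurrence that has left the run never returns. While an occurrence is present, it stays unlinked or stays an end of the same link.

\begin{defn}[Tracks]
A \emph{track} of an infinite run is a sequence $(b_n)_{n\in\omega}$, with $b_n$ a premise of $\mc_n$, such that for each $n$ either $b_{n+1}=b_n$ or $b_n$ is advanced to $b_{n+1}$, the latter infinitely often. An end of a link $e$ of $\mc_n$ \emph{faces} the track if its premise is still connected to $b_n$ when $e$ is deleted from the link graph.
\end{defn}

A track lists the nodes of a branch of $d$, with repetitions. Exactly one end of each link of $\mc_n$ faces it.

\begin{lem}\label{lem:track}
Every infinite run has a track. Which end of a link faces a given track does not depend on $n$.
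\end{lem}
\begin{proof}
The premises of all the $\mc_n$ form an infinite subtree of $d$, which has a branch by K\"onig's lemma. This branch contains premises of multicuts later than $\mc_n$, and these extend premises of $\mc_n$. So it contains a premise $b_n$ of $\mc_n$, which is unique by incomparability. The $b_n$ form a track.

For the second claim, compare the link graphs of $\mc_n$ and $\mc_{n+1}$. In the first, contract to a point the one or two premises on which the step acts. In the second, contract their children to the same point. Both contracted sets are connected, and no link common to the two graphs is contracted. The second tree is now a subtree of the first, and $b_n$ and $b_{n+1}$ have become the same vertex. They therefore lie on the same side of every common link.
\end{proof}

\section{The cut elimination argument}\label{sec:argument}

\subsection{Parity games}

A \emph{parity game} between players $0$ and $1$ is played by moving along the edges of a directed graph of positions. Each dead end is labelled with its winner. Every other position has an owner, who chooses the next move, and a \emph{rank} from a fixed finite set of natural numbers. An infinite play is won by player $k\bmod 2$, where $k$ is the least rank occurring infinitely often. Strategies may depend on the history of the play. The next lemma is classical, and its proof is a simplified form of the induction in~\cite{Zie98}.

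\begin{lem}[Determinacy]\label{lem:det}
From each position of a parity game $G$, one of the players has a winning strategy.
\end{lem}
\begin{proof}
We use induction on the number of ranks. If there are none, every position is a dead end. Otherwise let $k$ be the least rank, $P$ the player $k\bmod 2$, and $Q$ the other player. Let $W$ be the set of positions from which $Q$ wins $G$. Form $G'$ by turning each position of rank $k$ into a dead end, won by $Q$ if it lies in $W$ and by $P$ otherwise. If $Q$ wins $G'$ from a position, then $Q$ wins $G$ from it, by switching strategies on reaching rank $k$. So, by the induction hypothesis, $P$ wins $G'$ from every position outside $W$.

From such a position $P$ plays $G$ as follows. Follow a winning strategy for $G'$ until a position $y$ of rank $k$ is reached. Then $y\notin W$, so every move from $y$ avoids $W$ if $Q$ owns $y$, and some move does if $P$ owns it. In the latter case make such a move. Then start again. If this happens infinitely often, $P$ wins by rank $k$. If not, the play ends with a play of $G'$ that avoids rank $k$ and is won by $P$.
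\end{proof}

\subsection{The game of a cut}

Fix an infinite run and, by Lemma~\ref{lem:track}, a track $(b_n)$ of it. Each link of the run either is created by a merge step, in which case we call it \emph{initial}, or is an heir of a unique link. So each initial link is the root of a tree of links. The leaves of this tree are the links without heirs, including those on which the run never performs a critical step.

\begin{defn}[Game of an initial link]
Each of two players holds one end of the initial link. A minor formula is held by the holder of its principal formula, so each player holds one end of every link in the tree. A play starts at the root and moves from a link to one of its heirs.
\begin{itemize}
\item If there are two heirs, the holder of the $\otimes$ end chooses between them.
\item At a link without heirs, the holder of the end facing the track wins.
\item In an infinite play, the ends held by the two players form dual sequences of formulas. The holder of the bad sequence wins.
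\end{itemize}
\end{defn}

By Fact~\ref{fact:threads} this is a parity game: if player $0$ holds the formula $\phi$ of a link, give that link rank $2|\phi|$ when $\phi$ is a $\mu$-formula, and $2|\phi|+1$ otherwise. By Lemma~\ref{lem:det}, each initial link therefore has a \emph{winner}, for whom we fix a winning strategy.

\begin{defn}[Safety]
An occurrence is \emph{safe} if it is the winner's end of a link reached by some play that follows the winner's strategy. A premise is \emph{safe} if all its linked occurrences are safe.
\end{defn}

\begin{lem}\label{lem:safe}
Every safe premise is eventually advanced to a safe premise.
\end{lem}
\begin{proof}
Let $v$ be a safe premise of $\mc_n$. We first show that $v$ is eventually advanced. If $v=b_n$, this holds by the definition of a track. Otherwise let $e$ be the first link on the path from $v$ to $b_n$ in the link graph. The end of $e$ in $v$ is safe and does not face the track. So $e$ has an heir, for otherwise the winner's strategy would lose a play at $e$. Hence $v$ is advanced, at the latest by the critical step on $e$.

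Consider the step that advances $v$. The linked occurrences that a child inherits from $v$ are safe, so we need only check the new ones.
\begin{itemize}
\item After an output step, the new occurrences are unlinked.
\item After a merge step, take the child containing the winner's end of the new initial link.
\item In a critical step, the principal formula of $v$ is safe. If it is a $\otimes$, take the child containing the factor chosen by the winner's strategy. Otherwise $v$ is advanced to a single child. The winner has no choice to make at this link, so all the minor formulas in that child are safe.\qedhere
\end{itemize}
\end{proof}

\subsection{Progressing derivations are $\omega$-normalisable}

\begin{lem}\label{lem:key}
If $d$ is progressing, then there is a good thread along the output of every infinite run. In particular, that output is infinite.
\end{lem}
\begin{proof}
Fix a track and winning strategies as above. The root of $d$ has no linked occurrences, so it is safe. Iterating Lemma~\ref{lem:safe} gives a branch of $d$ whose nodes are safe premises, each advanced by the run to the next. Let $o_0,o_1,\dots$ be a good thread along this branch, where $o_0$ is a cut formula or belongs to the conclusion of $d$. Each $o_i$ is principal at a node of the branch, and the step advancing that node introduces $o_{i+1}$.

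Suppose $o_0$ is a cut formula. Then it is an end of an initial link. By induction on $i$, each $o_i$ is linked, its step is critical, and $o_{i+1}$ is an end of an heir of its link. These links form an infinite play. As every $o_i$ is safe, the play follows the winner's strategy and the winner holds the $o_i$. So the thread is bad, a contradiction.

Hence $o_0$ belongs to the conclusion of $d$, and is unlinked. By induction on $i$, each $o_i$ is unlinked and its step is an output step, after which the run enters the premise containing $o_{i+1}$. Thus $o_0,o_1,\dots$ is also a thread along the output.
\end{proof}

\begin{thm}[Cut elimination]\label{thm:main}
Every progressing derivation is $\omega$-normalisable.
\end{thm}
\begin{proof}
Let $d$ be progressing. We construct derivations $d_n$ with no cut at depth less than $n$, such that each subderivation at depth $n$ is the last multicut of a finite run whose output is the path leading to it. Put $d_0=d$.

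Given $d_n$, take each of its finitely many multicuts at depth $n$. Using Lemma~\ref{lem:step}, apply steps to it, in any order, until an output step has been performed. This happens after finitely many steps, since otherwise we would have an infinite run with finite output, contrary to Lemma~\ref{lem:key}. The result is $d_{n+1}$.

We have $d_n\red^*d_{n+1}$, by reductions at depth at least $n$. So the $d_n$ converge to a cut-free derivation $d^*$ with the same conclusion as $d$. Along any branch of $d^*$, the finite runs attached to the nodes extend one another. Their union is an infinite run whose output is that branch. By Lemma~\ref{lem:key} there is a good thread along it, so $d^*$ is progressing.
\end{proof}

The proof gives more than the existence of a normalising sequence. \emph{Every} way of choosing the steps succeeds, even one that ignores an available step for ever.

\begin{rem}[External progressivity]
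The second proof in~\cite{CL26} passes through a further claim, which we have not used. A non-empty closed set of branches is \emph{internally closed} if, whenever it carries a thread starting at a cut formula, it carries the dual thread on the other side of that cut. The claim is that, in a progressing derivation, every such set carries a good thread starting in the conclusion. Lemma~\ref{lem:key} is the analogue for runs. With the definitions in the February 2026 version of~\cite{CL26}, the claim itself fails, because such a set, unlike a run, may visit both premises of a $\with$.

To see this, let $N=\nu X.X$ and $M=\mu X.X$, and let $\ell$ derive $N,M$ by unfolding the two formulas alternately. Put $\theta=\top\parr\top$ and $\phi=(N\otimes M)\parr(M\otimes N)$. Derive $\phi^\perp$ from two copies of $\ell$ using $\otimes$ and $\parr$. Derive $\theta\with\theta,\phi$ from two copies of the sequent $\top,\top,N\otimes M,M\otimes N$ using $\with$ and $\parr$. In the first copy apply $\otimes$ twice, closing each right factor with a $\top$ and the two left factors together with $\ell$. In the second copy exchange the roles of left and right. Cutting on $\phi$ gives a progressing derivation with four branches. Each of the four fixed points in $\phi$, and each of the four in $\phi^\perp$, is unfolded for ever on one of them, so the four branches form an internally closed set. Yet no thread starts in the conclusion $\theta\with\theta$.
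\end{rem}

\section{Conclusions and future work}

We have derived cut elimination for ill-founded $\muMALL$ from one lemma about infinite runs, which yields productivity and progressivity together. The only place where fixed points matter is the winning condition for infinite plays. There we used just two properties: a sequence and its dual are never both good, and the resulting game is determined.

In view of Borel determinacy~\cite{Mar75}, this suggests applying the argument to other Borel conditions on threads. It would also be interesting to know whether it adapts to the bouncing threads of~\cite{BDKS20}, which are not confined to a single branch.

\end{document}
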